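# Asset-Specific Exposures under Weak Latent Factors: A Sharp Threshold for Root-$T$ Inference

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines how strong latent factors must be for the exposures of a single asset to be estimated as if those factors were observed. Aslanidis, Bariviera, Kapetanios and Sarafidis (2025) give a normal limit for a defactored instrumental variable (IV) estimator when the factors are strong and $N/T\to c\in(0,\infty)$. We develop a closed-form IV estimator that matches the infeasible estimator based on the true factors under much weaker conditions. With strong factors, $N$ and $T$ may diverge at any relative rate. With weak factors of strength $\mu$ and short-memory errors, it suffices that $\mu/(1+\sqrt{N/T})\to\infty$. When $N\asymp T$, any diverging strength is therefore enough, whereas existing results for principal components require $\mu$ to be at least of order $\sqrt T$. The threshold is exact. In a Gaussian version of the model, some estimator attains the infeasible limit distribution if and only if this ratio diverges, and some estimator is root-$T$ consistent if and only if it is bounded away from zero. With one factor, we obtain the minimax rate for all $N$, $T$ and $\mu$.

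## 1. Introduction

This paper studies inference on the slopes of one asset in a panel whose regressors and errors share latent factors. We ask three questions. Must the number of assets $N$ be tied to the number of periods $T$? How weak may the factors be? Where does root-$T$ inference become impossible for every procedure?

Our starting point is Theorem 1 of Aslanidis, Bariviera, Kapetanios and Sarafidis (2025), henceforth ABKS. Building on Norkutė et al. (2021), they remove principal components from the covariates and use the residuals as instruments. Their theorem gives asymptotic normality under strong factors and $N/T\to c\in(0,\infty)$.

Let $\mu$ denote the smallest eigenvalue of the Gram matrix of the loadings, so that strong factors have $\mu\asymp N$. Related results relax the ABKS conditions, but retain a link between $\mu$ and $\sqrt T$. Chen et al. (2025) obtain normality of unit-specific IV estimators under strong factors and $T/N^2\to0$. For factor-augmented regressions with $\mu\asymp N^\alpha$, Bai and Ng (2023) require $\alpha>1/2$ and $\sqrt T/\mu\to0$. Liao et al. (2026), who allow too many factors to be fitted, require $N\asymp T$ and $\sqrt T\log T/\mu\to0$. Gonçalves and Perron (2014) and Jiang et al. (2025) correct the bias that appears when $\sqrt T/\mu$ has a finite limit. At the other extreme, Kaddoura (2026) obtains root-$T$ normality for fixed $N$ by instrumenting the average of one group of units with that of another.

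We show that the difficulty of the problem is governed by

$$\nu=\frac1\mu+\frac{N}{T\mu^2}. \tag{1}$$

Theorem 1 gives an estimator that is first-order equivalent to the infeasible one when $\nu\to0$. It accommodates observed factors, endogenous and lagged regressors, serial correlation and factors of unequal strength. Theorem 2 shows that the condition cannot be weakened, and that the root-$T$ rate itself is attainable exactly when $\nu$ is bounded.

Several ingredients come from earlier work. Instrumenting one noisy proxy with another is classical (see Griliches, 1977). It underlies proximal inference (Miao et al., 2018), its extension to many proxies by Deaner (2021), and Kaddoura's estimator, which is the closest to ours. Anatolyev and Mikusheva (2022) use time splitting against weak factors, Fan and Liao (2022) learn factor weights on held-out periods, and we cross-fit as in Chernozhukov et al. (2018). The scale $\sqrt{N/T}$ is that of the eigenvalue transition of Baik et al. (2005).

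Our lower bound uses the $\chi^2$ method for mixtures (Ingster and Suslina, 2003). The matching upper bound combines products of independent covariance estimates, as in Kong and Valiant (2018), with moment matching, as in Wu and Yang (2020). Zhu (2019) and Bing et al. (2022) give minimax bounds for other parameters of factor models. We know of no earlier result that establishes (1) as the threshold for the present problem.

## 2. Model

### 2.1. Specification

Fix an asset $i$. For $t=1,\dots,T$ and $j=1,\dots,N$, let

$$r_{i,t}=\theta_i'x_{i,t}+u_{i,t},\qquad u_{i,t}=\delta_i'g_t+\varepsilon_{i,t}, \tag{2}$$

$$z_{j,t}=\Lambda_jf_t+\Phi_jw_t+v_{j,t}. \tag{3}$$

The factors $g_t$ and $f_t\in\mathbb R^K$ are latent. The regressors $x_{i,t}$ comprise asset characteristics and observed market factors $y_t$. The vector $z_{j,t}$ contains the variables that become valid instruments once the factors are removed. Lagged instruments are handled by stacking lags in $z_{j,t}$, $f_t$ and $v_{j,t}$, and $w_t$ collects $y_t$ and its lags. A subvector $y_t^*$ of $w_t$, such as $(y_t',y_{t-1}')'$, serves as its own instrument.

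Capital letters stack observations over time, $d_t=(f_t',w_t')'$, and $M_D=I-D(D'D)^{-1}D'$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $c,C$ for positive constants. Limits are taken as $T\to\infty$. The dimensions of the vectors in (2)–(3) are fixed, while $N$ and the loadings may depend on $T$. Loadings are non-random, or conditioned upon.

Divide the other assets into three blocks $\mathcal I_1,\mathcal I_2,\mathcal I_3$. The *strength* is a number $\mu>0$ such that

$$\Gamma_b=\sum_{j\in\mathcal I_b}\Lambda_j'\Lambda_j\succeq\mu I_K,\qquad b=1,2,3.$$

Stacking lags leaves $\mu$ unchanged.

Our benchmark $\tilde\theta_i$ is two-stage least squares with the infeasible instruments $(M_DZ_i,Y^*)$. Without lags, it is the ABKS estimator with $M_YF$ in place of the estimated factors. With lags, it removes all lags of the factors jointly, where ABKS treat them lag by lag.

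### 2.2. Motivation

Suppose there is one factor, with $g_t=f_t$ and unit variances. Even with known loadings, the best unbiased linear proxy for $f_t$ has an error variance of order $1/\mu$. Controlling for it leaves a covariance of order $\Lambda_i\delta_i/(1+\mu)$ between instrument and error. This is the source of the usual condition $\sqrt T/\mu\to0$.

The bias arises because the proxy error is multiplied by itself. We instead build two proxies whose errors are conditionally independent, so that their product averages out over time. The weights behind each proxy are learned on distant periods. Learning them raises the error variance from $1/\mu$ to order $\nu$, but adds almost no bias.

## 3. Two-Stage Cross-Block Approach

Split the sample period into two halves. For a half $\mathcal E$, let $\mathcal E^\circ$ be the quarter of the sample farthest from it. Thus $\{t\le T/2\}$ is paired with $\{t>3T/4\}$, and $\{t>T/2\}$ with $\{t\le T/4\}$.

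**Stage 1: Factor Proxies** (for each half)

— Let $\mathbb Z_b$ contain, side by side, the series $z_{j,t}$, $j\in\mathcal I_b$, on $\mathcal E$, after regressing out $w_t$ on $\mathcal E$. Define $\mathbb Z_b^\circ$ in the same way on $\mathcal E^\circ$, and set $S_b=\mathbb Z_b\mathbb Z_b^{\circ\prime}$.

— Let $P$ contain the $K$ leading right singular vectors of $S_3$.

— Form $\hat F_1=S_1P$ and $\hat F_2=S_2P$.

**Stage 2: Defactoring and Estimation**

— On each half, let $M$ be the matrix that regresses out $w_t$, and compute

$$\hat Q=M-\hat F_1(\hat F_2'\hat F_1)^{-1}\hat F_2',\qquad \hat V_{i,\mathcal E}=\hat QZ_{i,\mathcal E}.$$

— Stack the two halves into $\hat V_i$. Let $\hat\theta_i$ be the two-stage least squares estimator of (2) with instruments $(\hat V_i,Y^*)$.

We impose the following conditions. Let $\mathcal G$ be the $\sigma$-field generated by $(D,X_i,u_i,V_i)$.

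**Assumption 1 (errors of the other assets):** The matrices $V_j$, $j\ne i$, have mean zero, are mutually independent, and are jointly independent of $\mathcal G$. Each of their columns $v$ satisfies $E(a'v)^4\le C\|a\|^4$ for all non-random $a\in\mathbb R^T$.

Let $\psi$ bound $\|E(v_{\mathcal E}v_{\mathcal E^\circ}')\|$ for all these columns and both halves. It measures serial correlation at distances beyond $T/4$, and can always be taken bounded. Put

$$N_\psi=N+N^2\psi^2,\qquad \nu_\psi=\frac1\mu+\frac{N_\psi}{T\mu^2}.$$

**Assumption 2 (factors and asset $i$):** (i) On each $\mathcal E$ and $\mathcal E^\circ$, the average of $d_td_t'$ converges in probability to a positive definite matrix. (ii) $\|\Lambda_i\|\le C$ and $\|X_i\|+\|u_i\|+\|V_i\|=O_p(\sqrt T)$. (iii) For a bounded non-random $\pi_i$ and $e_{i,t}=u_{i,t}-\pi_i'd_t$, we have $\sum_{t\in\mathcal E}d_t(v_{i,t}',e_{i,t})=O_p(\sqrt T)$ on each half.

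**Assumption 3 (infeasible moments):** Let $\mathcal Z_i=(V_i,Y^*)$ and $s_{i,t}=(v_{i,t}'e_{i,t},\,y_t^{*\prime}u_{i,t})'$. Then $T^{-1}\mathcal Z_i'X_i\to_pA_i$, which has full column rank; $T^{-1}\mathcal Z_i'\mathcal Z_i\to_pB_i\succ0$; and $T^{-1/2}\sum_ts_{i,t}\to_dN(0,\Sigma_i)$.

**Assumption 4 (noise spectrum):** On each half, $\|\sum_{j\in\mathcal I_3}V_{j,\mathcal E}V_{j,\mathcal E^\circ}'\|=o_p(\mu T)$.

Cross-sectional independence is also assumed by ABKS. The moment bound in Assumption 1 replaces their serial dependence conditions. It holds when autocovariances and fourth cumulants are uniformly absolutely summable. Assumptions 2 and 3 concern only the infeasible problem, and Corollary 1 verifies Assumption 4.

**Theorem 1.** *Under Assumptions 1–4, if $\nu_\psi\to0$, then*

$$\sqrt T(\hat\theta_i-\tilde\theta_i)=O_p\big(\nu_\psi^{1/2}+T^{-1/2}\big)$$

*and*

$$\sqrt T(\hat\theta_i-\theta_i)\to_dN\Big(0,\;(A_i'B_i^{-1}A_i)^{-1}A_i'B_i^{-1}\Sigma_iB_i^{-1}A_i(A_i'B_i^{-1}A_i)^{-1}\Big).$$

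**Corollary 1.** *Under Assumptions 1–3, the conclusions of Theorem 1 hold in each of the following cases.*

*(a) Strong factors: $\mu\ge cN$ and $N\to\infty$, with no restriction on $N/T$.*

*(b) Weak factors: $\mu/(1+\sqrt{N/T})\to\infty$, and $v_{j,t}=\sum_{\ell\ge0}\Psi_{j,\ell}\,\xi_{j,t-\ell}$ for $j\ne i$. Here the innovations have fixed dimension, and their coordinates are independent over all indices, with mean zero and bounded moments of order $4+\epsilon$. The coefficients satisfy $\|\Psi_{j,\ell}\|\le c_\ell$ with $\sum_\ell c_\ell<\infty$ and $\sqrt N\sum_{\ell>T/4}c_\ell=O(1)$.*

The last condition holds for every $N$ if the errors are moving averages of fixed order. It also holds if $N=O(T)$ and $\sum_\ell\ell^{1/2}c_\ell<\infty$, or if $c_\ell$ decays geometrically and $\log N=o(T)$.

**Remark 1.** The blocks can be drawn at random. Suppose the loadings are bounded and $\Gamma=\sum_{j\ne i}\Lambda_j'\Lambda_j$ has $\lambda_{\min}(\Gamma)\to\infty$. Independent uniform assignment gives

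$$E\|\Gamma^{-1/2}\Gamma_b\Gamma^{-1/2}-I/3\|_F^2\le K\max_j\|\Lambda_j\|^2/\lambda_{\min}(\Gamma)\to0.$$

Hence $\mu=\lambda_{\min}(\Gamma)/4$ is admissible with probability approaching one.

Inference also requires $K$ and $\Sigma_i$. For the former, run Stage 1 on either half with a fixed $\bar K\ge K$, and let $\hat K$ count the singular values of $\hat F_2'\hat F_1$ that exceed $NT$. For the latter, put $\hat u_i=r_i-X_i\hat\theta_i$, $\hat e_{i,\mathcal E}=\hat Q'\hat u_{i,\mathcal E}$ and $\hat s_{i,t}=(\hat v_{i,t}'\hat e_{i,t},\,y_t^{*\prime}\hat u_{i,t})'$. Cut each half into batches $\mathcal B$ of length at most $\ell_T=o(T)$, and set

$$\hat\Sigma_i=T^{-1}\sum_{\mathcal B}\Big(\sum_{t\in\mathcal B}\hat s_{i,t}\Big)\Big(\sum_{t\in\mathcal B}\hat s_{i,t}\Big)'.$$

**Proposition 1.** *Let the conditions of Theorem 1 hold.*

*(a) If $N\psi^2=o(\sqrt T)$, as in Corollary 1(b), then $\Pr(\hat K=K)\to1$.*

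*(b) Suppose $d_t$, $x_{i,t}$, $u_{i,t}$ and $v_{i,t}$ have bounded fourth moments, and the batch estimator computed from $s_{i,t}$ is consistent for $\Sigma_i$. Then so is $\hat\Sigma_i$.*

The proofs are in Appendix A.

## 4. Limits to Inference

To show that the threshold is exact, consider the special case

$$z_{j,t}=\lambda_j'f_t+v_{j,t},\qquad r_{i,t}=\beta z_{i,t}+\delta'f_t+\varepsilon_t. \tag{4}$$

The factors $f_t\sim N(0,I_K)$ and the scalar errors are centered Gaussian, mutually independent, and i.i.d. over time. Each block has at least $\max\{K,N/4\}$ assets.

Fix $\bar c\ge2$. Let $\mathcal P$ be the set of laws (4) with error variances in $[1/2,2]$, with $|\beta|,\|\delta\|,\|\lambda_i\|\le2$, and with $\mu I\preceq\Gamma_b\preceq\bar c\mu I$ for each block. Estimators may use $K$, $\mu$ and $\bar c$. The infeasible estimator has asymptotic variance $\sigma_\varepsilon^2/\sigma_v^2$, where $\sigma_v^2=\operatorname{Var}(v_{i,t})$. Define

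$$\mathcal R=\inf_{\hat\beta}\sup_{\mathcal P}E|\hat\beta-\beta|,\qquad \kappa=\frac N{T\mu^2}.$$

**Theorem 2.** *(a) Let $q=0$ if $K=1$ and $q=2K-1$ otherwise. For all $N$, $T$ and $\mu$,*

$$c\min\Big\{1,\frac{1+\nu}{\sqrt T}\Big\}\le\mathcal R\le C\min\Big\{1,\frac{(1+\nu)(1+\kappa)^q}{\sqrt T}\Big\},$$

*where $c$ and $C$ depend only on $K$ and $\bar c$. In particular, $\mathcal R=O(T^{-1/2})$ if and only if $\nu=O(1)$.*

*(b) There is an estimator for which $\sqrt T(\hat\beta-\beta)\sigma_v/\sigma_\varepsilon\to_dN(0,1)$ uniformly over $\mathcal P$ if and only if $\nu\to0$. In that case the estimator of Section 3 has this property. This part also holds without the upper bound on $\Gamma_b$.*

The proof is in Appendix B. The two bounds in (a) have the same order when $K=1$, and for every $K$ when $\kappa=O(1)$.

**Remark 2.** The lower bound has a simple reading. A measurement error in the factor with variance $\Delta$ moves $\beta$ by an amount of order $\Delta$. The other assets cannot detect this error unless $\Delta$ is at least of order $\min\{1,\nu/\sqrt T\}$.

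**Remark 3.** In the ABKS setting, $\nu\asymp1/N$. The infeasible limit is then attainable if and only if $N\to\infty$. For fixed $N$ the root-$T$ rate survives, in line with Kaddoura (2026), but the infeasible variance does not.

## 5. Concluding Remarks

The link between factor strength and $\sqrt T$ reflects the use of a single noisy proxy. The information in the data sets the threshold at $1+\sqrt{N/T}$, and above it a closed-form estimator loses nothing to first order.

Some questions remain. At the boundary $\nu\asymp1$, we prove the root-$T$ rate only in the Gaussian model with factors of comparable strength. For $K\ge2$ and $\kappa\to\infty$, the root-$T$ rate is impossible, but our bounds do not determine the slower rate that replaces it. We also retain the cross-sectional independence of ABKS, which several of the principal components results cited above do not need.

## Appendix A. THEORETICAL RESULTS FOR SECTION 3

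Fix a half $\mathcal E$. Let $\mathbb F,\mathbb V_b$ and $\mathbb F^\circ,\mathbb V_b^\circ$ be the factors and block errors on $\mathcal E$ and $\mathcal E^\circ$, with $w_t$ regressed out. By Assumption 2(i), the singular values of $\mathbb F$ and $\mathbb F^\circ$ lie in $[c\sqrt T,C\sqrt T]$ with probability approaching one.

Let $L_b$ stack the loadings of block $b$, so that $\mathbb Z_b=\mathbb FL_b'+\mathbb V_b$. The matrix $U_b=L_b\Gamma_b^{-1/2}$ has orthonormal columns. Inserting $I=U_bU_b'+(I-U_bU_b')$ in $S_b$ gives

$$S_b=\check F_b\Gamma_b\check F_b^{\circ\prime}+R_b, \tag{A.1}$$

where

$$\check F_b=\mathbb F+\mathbb V_bU_b\Gamma_b^{-1/2},\quad \check F_b^\circ=\mathbb F^\circ+\mathbb V_b^\circ U_b\Gamma_b^{-1/2},\quad R_b=\mathbb V_b(I-U_bU_b')\mathbb V_b^{\circ\prime}.$$

Let $\mathcal G_b$ be generated by $\mathcal G$ and the errors of the two blocks other than $b$. Lemmas A.1–A.3 and Proposition A.1 assume the conditions of Theorem 1.

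**Lemma A.1.** *For $\mathcal G_b$-measurable matrices $a$ and $p$ with any number of columns,*

$$\|a'\mathbb V_bU_b\|_F=O_p(1)\|a\|_F,\qquad \|p'\mathbb V_b^\circ U_b\|_F=O_p(1)\|p\|_F,$$

$$\|a'R_bp\|_F=O_p(N_\psi^{1/2})\|a\|_F\|p\|_F.$$

*Proof.* Condition on $\mathcal G_b$. Regressing out $w_t$ replaces $a$ and $p$ by $\mathcal G_b$-measurable matrices of no larger norm. First let $a$ and $p$ be vectors. For a unit vector $l$, independence across assets gives $E(a'\mathbb V_bl)^2\le C\|a\|^2$, and likewise on $\mathcal E^\circ$.

Next, $a'\mathbb V_b\mathbb V_b^{\circ\prime}p$ is a sum of at most $N$ independent terms. Each has mean at most $C\psi\|a\|\|p\|$ in absolute value. By the Cauchy–Schwarz inequality and Assumption 1, each has second moment at most $C\|a\|^2\|p\|^2$. The sum therefore has second moment at most $CN_\psi\|a\|^2\|p\|^2$.

Sum these bounds over columns and apply Markov's inequality. The remaining part of $a'R_bp$ is the product of the first two expressions in the lemma. □

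Taking $a=I$ and $p=I$ shows that $\check F_b-\mathbb F$ and $\check F_b^\circ-\mathbb F^\circ$ are $O_p(\sqrt{T/\mu})=o_p(\sqrt T)$ in norm.

**Lemma A.2.** *$\|(\mathbb F^{\circ\prime}P)^{-1}\|=O_p(T^{-1/2})$.*

*Proof.* By Assumption 4 and Lemma A.1, $\|R_3\|=o_p(\mu T)+O_p(T)=o_p(\mu T)$. The first term of (A.1) has $K$th singular value at least $c\mu T$ with probability approaching one. By Weyl's inequality, the same holds for $S_3$.

Write $P=S_3'\hat U\hat D^{-1}$, where $\hat U$ and $\hat D$ contain the $K$ leading left singular vectors and singular values. By (A.1), $P=\check F_3^\circ H+o_p(1)$ in norm, for some $K\times K$ matrix $H$. Since $\|P\|=1$, we have $\|H\|=O_p(T^{-1/2})$, and so $P=\mathbb F^\circ H+o_p(1)$. Thus $I_K=P'\mathbb F^\circ H+o_p(1)$, which gives the claim. □

**Lemma A.3.** *For $b=1,2$, with probability approaching one, $\hat F_b=(\mathbb F+E_b)\Gamma_bJ_b$, where $\|J_b^{-1}\|=O_p(T^{-1/2})$. For every $\mathcal G_b$-measurable matrix $a$,*

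$$\|a'E_b\|_F=O_p(\nu_\psi^{1/2})\|a\|_F.$$

*Moreover, $\|E_b\|_F=O_p(\sqrt{T\nu_\psi})$ and $\|E_2'E_1\|=O_p(\sqrt T\,\nu_\psi)$.*

*Proof.* The matrix $P$ is $\mathcal G_b$-measurable. Put $J_b=\check F_b^{\circ\prime}P$. Lemma A.1 gives $J_b=\mathbb F^{\circ\prime}P+O_p(\mu^{-1/2})$, so Lemma A.2 bounds its inverse. By (A.1), the representation holds with

$$E_b=\mathbb V_bU_b\Gamma_b^{-1/2}+R_bPJ_b^{-1}\Gamma_b^{-1},$$

where we set $E_b=0$ if $J_b$ is singular. Lemma A.1 bounds $\|a'E_b\|_F$ by

$$O_p\big(\mu^{-1/2}+N_\psi^{1/2}T^{-1/2}\mu^{-1}\big)\|a\|_F.$$

For the last two claims, take $a=I$, and then $b=2$ with $a=E_1$. The latter choice is allowed because $E_1$ does not involve block 2. □

Put $\bar F_b=\mathbb F+E_b$. The matrix $\hat Q$ is unchanged when $\hat F_b$ is replaced by $\bar F_b$.

**Proposition A.1.** *On each half, with all matrices restricted to that half,*

$$\hat V_i=M_DV_i+E_1\,O_p(1)+\mathbb F\,O_p(\sqrt{\nu_\psi/T}),$$

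*where the $O_p$ terms are matrices of fixed dimension.*

*Proof.* We have $MZ_i=\bar F_1\Lambda_i'+(MV_i-E_1\Lambda_i')$, $\hat QM=\hat Q$ and $\hat Q\bar F_1=0$. Hence

$$\hat V_i=MV_i-E_1\Lambda_i'-\bar F_1\hat\alpha,\qquad \hat\alpha=(\bar F_2'\bar F_1)^{-1}\bar F_2'(MV_i-E_1\Lambda_i').$$

By Lemma A.3,

$$\bar F_2'\bar F_1=\mathbb F'\mathbb F+O_p(\sqrt{T\nu_\psi}),\qquad \bar F_2'(MV_i-E_1\Lambda_i')=\mathbb F'V_i+O_p(\sqrt{T\nu_\psi}).$$

Assumption 2 gives $\mathbb F'V_i=O_p(\sqrt T)$. Therefore $\hat\alpha=\alpha+O_p(\sqrt{\nu_\psi/T})$, where $\alpha=(\mathbb F'\mathbb F)^{-1}\mathbb F'V_i=O_p(T^{-1/2})$. Finally, $MV_i-\mathbb F\alpha=M_DV_i$. □

*Proof of Theorem 1.* On each half, Assumption 2 gives

$$\|M_DV_i-V_i\|=O_p(1),\qquad V_i'M_Du_i=V_i'M_De_i=V_i'e_i+O_p(1).$$

Since $u_i$ is $\mathcal G$-measurable, Proposition A.1 and Lemma A.3 yield

$$\|\hat V_i-V_i\|=O_p(\sqrt{T\nu_\psi}+1),\qquad \hat V_i'u_i=V_i'e_i+O_p(\sqrt{T\nu_\psi}+1).$$

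Combine the halves and write $\hat{\mathcal Z}_i=(\hat V_i,Y^*)$. The three arrays

$$T^{-1}\hat{\mathcal Z}_i'X_i,\qquad T^{-1}\hat{\mathcal Z}_i'\hat{\mathcal Z}_i,\qquad T^{-1/2}\hat{\mathcal Z}_i'u_i$$

differ from those in Assumption 3 by $O_p(\nu_\psi^{1/2}+T^{-1/2})$. The first display of this proof also holds on the full sample, so the arrays for $\tilde\theta_i$ differ from those in Assumption 3 by $O_p(T^{-1/2})$. The scaled error of two-stage least squares is a smooth function of these arrays near $(A_i,B_i)$. Both claims follow. □

*Proof of Corollary 1.* (a) Here $\nu_\psi\le C(N^{-1}+T^{-1})$. The matrix in Assumption 4 has a mean of norm at most $CN\psi$, and each entry has variance at most $CN$. Its norm is thus $O(N)+O_p(\sqrt N\,T)=o_p(\mu T)$.

(b) Let $\bar\psi=\sum_{\ell>T/4}c_\ell$. Split each error into a head, with lags $\ell\le T/4$, and a tail. The heads on $\mathcal E$ and $\mathcal E^\circ$ use disjoint innovations. By Minkowski's inequality, a linear form with unit coefficient vector has $L^2$ norm at most $C$ for the head and $C\bar\psi$ for the tail. We may therefore take $\psi=C\bar\psi$. Then $N_\psi=O(N)$ and $\nu_\psi\to0$.

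For Assumption 4 we use Theorem 1.1 of Vershynin (2011). It states that if $A$ has $n$ columns and independent centered entries with bounded moments of order $4+\epsilon$, and $B$ is non-random with $m$ rows, then

$$E\|BA\|\le C\|B\|(\sqrt m+\sqrt n),$$

where $C$ depends only on $\epsilon$ and the moment bound.

The errors of block 3 on $\mathcal E$ can be written as $\sum_\ell\Xi_\ell\Psi_\ell$. Here $\Xi_\ell$ contains the innovations at lag $\ell$, and $\Psi_\ell$ is block diagonal with norm at most $c_\ell$. Define $\Xi_\ell^\circ$ likewise on $\mathcal E^\circ$. Taking $B=I$ shows that both innovation matrices have expected norm at most $C(\sqrt N+\sqrt T)$.

For $\ell,k\le T/4$, the matrices $\Xi_\ell$ and $\Xi_k^\circ$ are independent. Conditioning on the first gives

$$E\|\Xi_\ell\Psi_\ell\Psi_k'\Xi_k^{\circ\prime}\|\le Cc_\ell c_k\sqrt T(\sqrt N+\sqrt T).$$

Products involving a tail are $O_p(\bar\psi(N+T))$, by submultiplicativity of the norm. The total is $O_p(\sqrt{NT}+T)=o_p(\mu T)$. □

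*Proof of Proposition 1.* (a) By Lemma A.3, the leading $K\times K$ block of $\hat F_2'\hat F_1$ has an inverse of norm $O_p(\mu^{-2}T^{-2})$. Since $\mu^2T^2/(NT)\to\infty$, at least $K$ singular values exceed $NT$ with probability approaching one.

Now let $P$ have $\bar K$ columns, and put $H=\check F_1(\check F_2'\check F_1)^{-1}\check F_2'$. The matrix $\hat F_2'H\hat F_1$ has rank at most $K$. By (A.1),

$$\hat F_2'(I-H)\hat F_1=P'R_2'(I-H)R_1P.$$

Lemma A.1 gives $\|R_1P\|_F=O_p(\sqrt{TN_\psi})$, and hence $P'R_2'R_1P=O_p(N_\psi\sqrt T)$. It also shows that $P'R_2'\check F_1$ and $\check F_2'R_1P$ are $O_p(\sqrt{TN_\psi})$, so $P'R_2'HR_1P=O_p(N_\psi)$. The $(K+1)$th singular value is therefore $O_p(N_\psi\sqrt T)=o_p(NT)$.

(b) Work on one half. Let $\pi_f$ be the part of $\pi_i$ that multiplies $f_t$. Then $Mu_i=\bar F_2\pi_f+(Me_i-E_2\pi_f)$. The argument of Proposition A.1, with the blocks interchanged, gives

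$$\hat Q'u_i=e_i+E_2O_p(1)+D\,O_p(T^{-1/2}).$$

Also $\hat Q'X_i=MX_i-\bar F_2O_p(1)$ and $\hat\theta_i-\theta_i=O_p(T^{-1/2})$. Thus

$$\hat V_i=V_i+E_1O_p(1)+D\,O_p(T^{-1/2}),\qquad \hat e_i=e_i+E_2O_p(1)+(D,X_i)\,O_p(T^{-1/2}).$$

For scalar series $a$ and $p$, put $[a,p]^2=T^{-1}\sum_{\mathcal B}(\sum_{t\in\mathcal B}a_tp_t)^2$. It suffices to show that every product in $\hat s_{i,t}-s_{i,t}$ is $o_p(1)$ in this seminorm. There are two types.

In the first type, a column $p$ of $E_b$ multiplies a $\mathcal G_b$-measurable series $a$ with $\|a\|=O_p(\sqrt T)$, and the coefficient is $O_p(1)$. Apply Lemma A.3 to the matrix whose columns are the restrictions of $a$ to the batches, padded with zeros. This gives $[a,p]=O_p(\nu_\psi^{1/2})$.

In the second type, both series have bounded fourth moments and the coefficient is $O_p(T^{-1/2})$. The Cauchy–Schwarz inequality gives $[a,p]^2=O_p(\ell_T)=o_p(T)$. □

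## Appendix B. THEORETICAL RESULTS FOR SECTION 4

Write $\bar\Phi(x)=\Pr\{N(0,1)>x\}$.

**The least favorable laws.** Let $n_0=\lfloor\min_b|\mathcal I_b|/K\rfloor\ge N/(8K)$ and $a^2=\mu/n_0$. In each block, assign $n_0$ different assets to each factor. Assets assigned to factors $2,\dots,K$ have loading $a$ on their factor, unassigned assets have no loadings, and all have unit error variance. These series will be independent of the rest and identically distributed under all laws considered, so we ignore them.

Let $f^0,\eta,v,\varepsilon$ and the $v_j$ be independent $N(0,I_T)$ vectors. For $h,\Delta\in[0,1]$ and signs $\epsilon_j$, generate asset $i$ and the $n=3n_0$ assets assigned to the first factor by

$$z_i=f^0+v,\qquad r_i=f^0+hv+\varepsilon,\qquad z_j=a\epsilon_j(f^0+\sqrt\Delta\,\eta)+v_j.$$

This is an instance of (4) with first factor $f=(f^0+\sqrt\Delta\eta)/\sqrt{1+\Delta}$. To see this, write $f^0=f/\sqrt{1+\Delta}+e$, where $e$ is independent of $f$ and has variance $\tau=\Delta/(1+\Delta)$ in each period. Regressing $e+hv+\varepsilon$ on $e+v$ gives

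$$\beta=\frac{h+\tau}{1+\tau},\qquad \sigma_v^2=1+\tau,\qquad \sigma_\varepsilon^2=1+\frac{\tau(1-h)^2}{1+\tau}. \tag{B.1}$$

The loadings of asset $i$ are $\lambda_i=(1+\Delta)^{-1/2}$ and $\delta=(1-\beta)\lambda_i$, and $\mu I\preceq\Gamma_b\preceq2\mu I$. The law thus belongs to $\mathcal P$. Let $\mathbb P_{h,\Delta}$ be its average over independent uniform signs.

**Lemma B.1.** *There is $c_0\in(0,1]$, depending only on $K$, such that if $\Delta\le c_0\min\{1,\nu/\sqrt T\}$, the two error probabilities of any test of $\mathbb P_{0,0}$ against $\mathbb P_{h,\Delta}$ sum to at least $\bar\Phi(h\sqrt T/2)$.*

*Proof.* Reveal $f^0$, which can only help the test. Given $f^0$, asset $i$ and the other assets are independent under both laws. The least total error is the overlap $\int\min(dP,dQ)$, and the overlap of product laws is at least the product of the overlaps.

For asset $i$, the conditional overlap is $E\,2\bar\Phi(h\|v\|/2)$. By Jensen's inequality in $\|v\|^2$, this is at least $2\bar\Phi(h\sqrt T/2)$. It remains to show that the total variation distance between the conditional laws of the other assets is at most $1/2$ on average over $f^0$.

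Put $s=na^2\min\{1,a^2T\}$. Then $s\le C/\nu$, so

$$s\Delta\sqrt T\le Cc_0. \tag{B.2}$$

At a cost of $1/20$, assume $\|f^0\|^2\le20T$. For $x\in\mathbb R^T$, let $p_x=\frac12N(ax,I)+\frac12N(-ax,I)$. We compare $E_\eta\,p^{\otimes n}_{f^0+\sqrt\Delta\eta}$ with $p_{f^0}^{\otimes n}$. Decompose $\eta$ into its coordinate $\eta_1$ along $f^0$ and the orthogonal part $\eta_\perp$.

*Step 1: removing $\eta_1$.* For $\|x\|,\|\tilde x\|\le2\sqrt{20T}$, we claim that

$$\mathrm{KL}(p_x,p_{\tilde x})\le Ca^2\min\{1,a^2T\}\|x-\tilde x\|^2. \tag{B.3}$$

Convexity gives the bound $a^2\|x-\tilde x\|^2/2$. Suppose now that $a^2T\le1$, and let $\phi$ be the $N(0,I_T)$ density. Then $p_{\tilde x}\ge e^{-a^2\|\tilde x\|^2/2}\phi\ge c\phi$, and $\int p_xp_{\tilde x}/\phi=\cosh(a^2x'\tilde x)$. Bounding KL by $\chi^2$ gives

$$\mathrm{KL}\le C\int\frac{(p_x-p_{\tilde x})^2}{\phi}=C\sum_{k\ge1}\frac{a^{4k}}{(2k)!}\|x^{\otimes2k}-\tilde x^{\otimes2k}\|^2\le Ca^4T\|x-\tilde x\|^2.$$

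This proves (B.3). Discard the event $\|\eta\|^2>20T$ and apply Pinsker's inequality. Replacing $\eta$ by $\eta_\perp$ then costs at most $1/20+C\sqrt{s\Delta}\le1/20+C\sqrt{c_0}$.

*Step 2: removing $\eta_\perp$.* At a further cost of $1/20$, condition $\eta_\perp$ on $\|\eta_\perp\|^2\le20T$. Let $\xi$ be the coordinate of $z_j$ along $f^0$. Under $p_{f^0}$, the posterior mean of $\epsilon_j$ is $\tanh(a\|f^0\|\xi)$, and its second moment satisfies

$$m\le\min\{1,\;a^2\|f^0\|^2(1+a^2\|f^0\|^2)\}\le C\min\{1,a^2T\}.$$

The likelihood ratio of $p_{f^0+\sqrt\Delta\eta_\perp}$ to $p_{f^0}$ is the posterior average over $\epsilon_j$ of

$$\exp\big(a\epsilon_j\sqrt\Delta\,\eta_\perp'z_j-a^2\Delta\|\eta_\perp\|^2/2\big).$$

Take an independent copy $\tilde\eta_\perp$, and put $\omega=a^2\Delta\,\eta_\perp'\tilde\eta_\perp$. The product of two posterior draws of $\epsilon_j$ is a sign with mean $m$. Integrating over the part of $z_j$ orthogonal to $f^0$, and applying Hoeffding's lemma, we obtain

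$$1+\chi^2=E(\cosh\omega+m\sinh\omega)^n\le E\exp(nm\omega+n\omega^2/2).$$

Fix $\tilde\eta_\perp$ and undo the conditioning on $\eta_\perp$, which costs a factor of at most $20/19$. The inner product is then Gaussian with variance at most $20T$. Hence

$$1+\chi^2\le\tfrac{20}{19}(1-\gamma)^{-1/2}\exp\{\alpha^2/(2-2\gamma)\},\qquad \alpha=Cs\Delta\sqrt T,\quad\gamma=20na^4\Delta^2T,$$

provided that $\gamma<1$. If $a^2T\le1$, then $\gamma=20s\Delta^2$. Otherwise, $\gamma=20(s\Delta\sqrt T)^2/n$. In both cases (B.2) gives $\gamma\le Cc_0^2$ and $\alpha\le Cc_0$.

For small $c_0$, we get $\chi^2\le1/16$, so this step contributes a further distance of at most $1/8$. The total is at most $3/20+1/8+C\sqrt{c_0}\le1/2$. □

**The estimator at the boundary.** Let $\Pi$ be the $2\times K$ matrix with rows $\lambda_i'$ and $(\beta\lambda_i+\delta)'$, and let $G_b=\Gamma_b/\mu$. Then

$$\Omega:=\operatorname{Var}\big((z_{i,t},r_{i,t})'\big)-\Pi\Pi'\quad\text{satisfies}\quad\Omega_{11}=\sigma_v^2,\quad\Omega_{12}=\beta\sigma_v^2. \tag{B.4}$$

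It therefore suffices to estimate $\Pi\Pi'$.

**Lemma B.2.** *Let $b_1,\dots,b_k$ alternate between 1 and 2, where $1\le k\le4K$ and $T>4K$. Uniformly over $\mathcal P$, the matrix $\Pi G_{b_1}\cdots G_{b_k}\Pi'$ can be estimated with mean squared error at most*

$$C(1+\nu)^2(1+\kappa)^{\max\{k-2,0\}}/T.$$

*Proof.* For a generic period, put $\xi_0=\xi_{k+1}=(z_{i,t},r_{i,t})'$. For $1\le l\le k$, let $\xi_l$ be the vector of observations in block $b_l$, divided by $\sqrt\mu$. Put $B_0=B_{k+1}=\Pi$ and $B_l=L_{b_l}/\sqrt\mu$. These matrices have bounded norm.

Consecutive vectors $\xi_l$ have independent errors, so $H_l=E\xi_{l-1}\xi_l'=B_{l-1}B_l'$. The target is $H_1\cdots H_{k+1}$. Estimate each $H_l$ by a sample average $\hat H_l$ over its own set of $\lfloor T/(k+1)\rfloor$ periods, these sets being disjoint. The product of the estimates is unbiased.

Let $\rho=1+1/\mu$, $\Theta_0=\Theta_{k+1}=I_2$, and $\Theta_l=U_{b_l}U_{b_l}'+I/\mu$ for $1\le l\le k$. For all $l$,

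$$\operatorname{Var}(\xi_l)\preceq C\Theta_l,\qquad\|\Theta_l\|\le\rho,\qquad\operatorname{tr}(\Theta_l^2)\le CT(1+\kappa).$$

Also $B_{k+1}B_{k+1}'\preceq C\Theta_{k+1}$, and $\rho B_lB_l'\preceq C\Theta_l$ for $1\le l\le k$.

Fix a unit vector $p_0\in\mathbb R^2$ and set $p_l=\hat H_l'p_{l-1}$, so that $\|Ep_l\|\le C$. For non-random $p$, the Gaussian fourth-moment formula gives

$$\operatorname{Var}(\xi_l\xi_{l-1}'p)\preceq2\operatorname{Var}(\xi_{l-1}'p)\operatorname{Var}(\xi_l).$$

Let $\alpha_l$ be the least number with $\operatorname{Var}(p_l)\preceq\alpha_l\Theta_l$. Then $\alpha_1\le C/T$. For $l\ge2$, the law of total variance yields

$$\operatorname{Var}(p_l)\preceq C\alpha_{l-1}\rho B_lB_l'+\frac CT\big\{\alpha_{l-1}\operatorname{tr}(\Theta_{l-1}^2)+\rho\big\}\Theta_l.$$

Consequently,

$$\alpha_l\le C\{(1+\kappa)\alpha_{l-1}+\rho/T\}\quad(2\le l\le k),\qquad \alpha_{k+1}\le C\{(\rho+\kappa)\alpha_k+\rho/T\}.$$

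Since $\rho+\kappa=1+\nu$, iteration gives the stated bound. □

*Proof of Theorem 2.* **Lower bound in (a).** Take $h=T^{-1/2}$ and $\Delta=c_0\min\{1,\nu/\sqrt T\}$. The slope is zero under $\mathbb P_{0,0}$. Under $\mathbb P_{h,\Delta}$, (B.1) shows that it equals some $\beta_1\ge c\min\{1,(1+\nu)/\sqrt T\}$. Apply Lemma B.1 to the test that rejects when $\hat\beta>\beta_1/2$. Under some law in $\mathcal P$, the estimation error is at least $\beta_1/2$ with probability at least $\bar\Phi(1/2)/2$.

**Upper bound in (a).** The estimator $\hat\beta=0$ has risk at most 2, so we may assume $T>4K$. If $K=1$, let $\mathcal W$ consist of the products $G_1$, $G_2$ and $G_1G_2$. If $K\ge2$, let it consist of $(G_1G_2)^k$, $1\le k\le2K$.

Estimate $\Pi W\Pi'$ for each $W\in\mathcal W$ by Lemma B.2. The largest error $e^*$ satisfies

$$Ee^*\le C(1+\nu)(1+\kappa)^q/\sqrt T.$$

Choose $(\hat\Pi,\hat G_1,\hat G_2)$ measurably in the compact parameter set, so as to minimize the largest discrepancy from these estimates. Let $\hat W$ denote the product $W$ evaluated at $(\hat G_1,\hat G_2)$. Then $\|\hat\Pi\hat W\hat\Pi'-\Pi W\Pi'\|\le2e^*$ for all $W\in\mathcal W$.

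We claim that there are bounded coefficients $c_W$ for which both

$$I=\sum_{W\in\mathcal W}c_WW\qquad\text{and}\qquad I=\sum_{W\in\mathcal W}c_W\hat W.$$

For $K=1$, expand $(1-x_1/G_1)(1-x_2/\hat G_2)$, which vanishes at $(x_1,x_2)=(G_1,G_2)$ and at $(\hat G_1,\hat G_2)$. For $K\ge2$, expand $\prod_l(1-x/x_l)$, where $x_1,\dots,x_{2K}\in[1,\bar c^2]$ are the eigenvalues of $G_1G_2$ and $\hat G_1\hat G_2$. By the Cayley–Hamilton theorem, this polynomial annihilates both matrices. Its constant term is one and its coefficients are bounded, which proves the claim.

It follows that $\|\hat\Pi\hat\Pi'-\Pi\Pi'\|\le Ce^*$. Define $\hat\Omega$ from (B.4), using $\hat\Pi$ and the sample second moments, and set $\hat\beta=\hat\Omega_{12}/\max\{\hat\Omega_{11},1/2\}$. Then $|\hat\beta-\beta|\le6\|\hat\Omega-\Omega\|$, whose expectation is at most $C(T^{-1/2}+Ee^*)$.

**Sufficiency in (b).** Every sequence of laws in $\mathcal P$ has a subsequence along which the parameters of asset $i$ converge. Along it, Assumptions 1–3 hold with $e_{i,t}=\varepsilon_t$, $A_i=B_i=\lim\sigma_v^2$ and $\Sigma_i=\lim\sigma_v^2\sigma_\varepsilon^2$. Corollary 1(b) applies, and it does not use the upper bound on $\Gamma_b$. Since the sequence was arbitrary, convergence is uniform.

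**Necessity in (b).** Suppose that $\nu\ge\nu_0$ along a subsequence, for some $\nu_0\in(0,1]$, and that $\hat\beta$ has the stated uniform limit. Fix $k>0$, and take $h=k/\sqrt T$ and $\Delta=c_0\nu_0/\sqrt T$. By (B.1), $\sqrt T\hat\beta$ converges to $N(0,1)$ under $\mathbb P_{0,0}$ and to $N(k+c_0\nu_0,1)$ under $\mathbb P_{h,\Delta}$.

The test that rejects above the midpoint has limiting total error $2\bar\Phi((k+c_0\nu_0)/2)$. Lemma B.1 therefore requires

$$2\bar\Phi\big((k+c_0\nu_0)/2\big)\ge\bar\Phi(k/2).$$

The ratio of the left side to the right side tends to zero as $k\to\infty$, which is a contradiction. □
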